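\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\horstab}{\textsc{Stabbing}}
\newcommand{\orthstab}{\textsc{HV-Stabbing}}

\title{A simpler PTAS for the horizontal rectangle stabbing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ axis-parallel rectangles, we look for line segments of minimum total
length such that every rectangle is crossed from side to side by one of them.
In \horstab\ the segments must be horizontal, and in \orthstab\ they may also
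be vertical. Khan, Subramanian, and Wiese~\cite{KSW} gave a
$(1+\eps)$-approximation in time $(n/\eps)^{O(1/\eps^3)}$ for \orthstab\ when
no rectangle is wider than it is tall, and deduced a PTAS for \horstab.

We give a short, self-contained proof of their theorem. It consists of one
averaging argument and one induction. It does not round the input or align
segments to a grid, and it calls no other approximation algorithm. The proof
gives a running time of $n^{O(1/\eps^2)}$, and one more calculation lowers the
exponent to $O(\eps^{-1}\log\eps^{-1})$.
\end{abstract}

\section{Introduction}

The input of a rectangle stabbing problem is a set $\R$ of $n$ closed
rectangles $R_i=[x_1^{(i)},x_2^{(i)}]\times[y_1^{(i)},y_2^{(i)}]$, where $R_i$
has width $w_i>0$ and height $h_i>0$. A horizontal segment \emph{stabs} $R_i$
if it meets both vertical edges of $R_i$, and a vertical segment stabs $R_i$ if
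it meets both horizontal edges. The task is to stab all rectangles with
segments of minimum total length. The \emph{horizontal rectangle stabbing
problem} (\horstab) allows only horizontal segments, while the \emph{general
rectangle stabbing problem} (\orthstab) allows both directions. These problems
arise in frequency allocation and in network design~\cite{CDFSW,Das}.

Both are weighted set cover problems, so the greedy algorithm approximates them
within $O(\log n)$~\cite{Chvatal}. Chan, van Dijk, Fleszar, Spoerhase, and
Wolff~\cite{CDFSW} showed that \horstab\ is NP-hard. They obtained
$O(1)$-approximations for both problems from quasi-uniform
sampling~\cite{Var}. For \horstab, Eisenbrand, Gallato, Svensson, and
Venzin~\cite{EGSV} found an $8$-approximation and a QPTAS. The QPTAS cuts the
plane by shifted vertical lines, cuts the strips horizontally, guesses the long
segments in each piece, and recurses.

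Khan, Subramanian, and Wiese~\cite{KSW} then obtained a PTAS. Their main
theorem gives a $(1+\eps)$-approximation in time $(n/\eps)^{O(1/\eps^3)}$ for
\orthstab\ with $h_i\ge w_i$ for all $i$, and \horstab\ reduces to this case.
Their dynamic program (DP) works on a box together with a bounded number of
segments that are already paid for. The proof discretizes the input, groups the
optimal segments into levels by length, and extends them to a hierarchical
grid. After some extra cuts for the vertical segments, each segment can be
forgotten three levels after it is chosen. Rectangles that meet a vertical grid
line are passed to the $O(1)$-approximation of~\cite{CDFSW}. To our knowledge
this is the only earlier proof of the theorem.

\subsection{Our results}

We give a simpler proof of the full theorem of~\cite{KSW}, with running time
$n^{O(1/\eps^2)}$ (Theorem~\ref{thm:main}). Our DP either stabs a set of
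rectangles with one segment or splits the set in two. Two changes account for
the shorter analysis.

First, a vertical cut sends each rectangle to the side that contains its
\emph{left edge}. No rectangle is left over, so no approximation algorithm is
needed for left-over rectangles. A short optimal segment may now be needed on
both sides of a cut, and then we pay for it twice. With a random shift this
costs at most $\eps\cdot\OPT$.

Second, we do not control how long a segment is remembered. When too many
remembered segments end in the current box, we cut the box horizontally at the
median of their endpoints. A potential function pays for these cuts. The part
of the potential reserved for them is proportional to the width of the current
strip, so its total does not grow when a strip is halved. This replaces the
levels, the alignment, and the separate cuts for vertical segments.

Much is inherited. From~\cite{KSW} we take the idea of remembering boundedly
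many segments, the removal of a segment that crosses the whole box, the placing
of horizontal cuts by counting endpoints, and the way $h_i\ge w_i$ is used.
Shifted vertical cuts combined with paid horizontal cuts go back
to~\cite{EGSV}. The grid, also used in~\cite{KSW}, is the shifting technique of
Hochbaum and Maass~\cite{HM} in the hierarchical form of Arora~\cite{Arora}. A
DP that tries all splits into pieces of bounded complexity is in the style of
Adamaszek and Wiese~\cite{AW}. Our two changes have analogues in data
structures: loose octrees file an object under a single reference
point~\cite{Ulrich}, and a similar potential pays for node splits in
B-trees~\cite{HuM}.

\subsection{Further related work}

Khan, Subramanian, Widmann, and Wiese~\cite{KSWW} extended the schemes
of~\cite{EGSV,KSW} to certain rectilinear polygons. Their QPTAS uses balanced
horizontal cuts, and it needs only an $O(\log n)$-approximation as a
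subroutine. Their PTAS follows the analysis of~\cite{KSW} and calls the PTAS
for rectangles.

Finke et al.~\cite{Finke} solved \horstab\ exactly when the left edges of all
rectangles lie on one line. Das et al.~\cite{Das} approximated the case in
which one vertical line meets all rectangles, as a step towards generalized
minimum Manhattan networks. Stabbing with the fewest full lines is a different
problem, for which Gaur et al.~\cite{Gaur} gave a $2$-approximation.

\section{Dynamic program}\label{sec:DP}

We treat two settings at once: \horstab\ with arbitrary rectangles, and
\orthstab\ with $h_i\ge w_i$ for all $i$. A \emph{segment} always has a
direction allowed in the setting at hand. We write $|\cdot|$ for the length of
a segment or an interval, and $\#$ for the size of a finite set. Let $\R(\ell)$
be the set of input rectangles stabbed by a segment $\ell$, and let
$\R(\cL):=\bigcup_{\ell\in\cL}\R(\ell)$. We fix an optimal solution, with
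segments of positive length, and write $\OPT$ both for it and for its cost.
Assume that $n\ge2$ and $0<\eps\le1$.

\subsection{Preprocessing the optimal solution}\label{sec:pre}

This step belongs to the analysis only. The algorithm works on the unchanged
input.

In both settings,
\begin{equation}\label{eq:width}
  w_i\le|\ell|\qquad\text{whenever $\ell$ stabs $R_i$},
\end{equation}
since for vertical $\ell$ we have $w_i\le h_i\le|\ell|$. Hence there is a
closed interval $I(\ell)$ of length $|\ell|$ that contains $x_1^{(i)}$ for all
$R_i\in\R(\ell)$. If $\ell$ is horizontal, take its projection to the $x$-axis.
If $\ell$ is vertical at coordinate $x$, take $[x-|\ell|,x]$.

Choose the origin and a large number $M$ such that $I(\ell)\subseteq[0,M)$ and
$|\ell|/\eps\le M$ for all $\ell\in\OPT$. For an \emph{offset} $a\in(-M,0]$,
let $D_0:=[a,a+2M)\supseteq[0,M)$. The \emph{grid intervals} are $D_0$ and all
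half-open intervals obtained from it by repeated halving.

A \emph{copy} is a pair $(\ell,E)$, where $\ell\in\OPT$ and $E$ is a grid
interval with $|E|\ge|\ell|$. It \emph{serves} the rectangle $R_i$ if $\ell$
stabs $R_i$ and $x_1^{(i)}\in E$.

\begin{lem}\label{lem:copies}
For some offset there is a set $\U_0$ of copies that serves every rectangle,
such that $|E|\le2|\ell|/\eps$ for all $(\ell,E)\in\U_0$ and
$\sum_{(\ell,E)\in\U_0}|\ell|\le(1+\eps)\OPT$.
\end{lem}
\begin{proof}
Choose $a$ uniformly at random. For each $\ell\in\OPT$, let $W$ be the number
among $M,M/2,M/4,\dots$ with $|\ell|/\eps\le W<2|\ell|/\eps$. Put $(\ell,E)$
into $\U_0$ for each grid interval $E$ of length $W$ that meets $I(\ell)$.
These copies serve all of $\R(\ell)$. Their number is at most one plus the
number of points of $a+W\mathbb{Z}$ in $I(\ell)$. As $a$ is uniform modulo $W$,
the expectation of this bound is $1+|\ell|/W\le1+\eps$. So the expected total
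length is at most $(1+\eps)\OPT$, and some offset achieves this.
\end{proof}

\subsection{Description of the dynamic program}

A \emph{range} is the set of all input rectangles whose coordinates
$x_1,x_2,y_1,y_2$ lie in four prescribed intervals, which may be of any type.
There are $O(n^8)$ ranges, and the intersection of two ranges is a range. The
rectangles contained in a given axis-parallel box form a range. So does
$\R(\ell)$: for $\ell=[p,q]\times\{y\}$ the conditions are $x_1\ge p$,
$x_2\le q$, $y_1\le y$, $y_2\ge y$, and the vertical case is symmetric.

The DP has an integer parameter $k\ge1$. A \emph{cell} is a set of rectangles
of the form
\[
  P\setminus(P_1\cup\dots\cup P_t),\qquad
  \text{where $P,P_1,\dots,P_t$ are ranges and $0\le t\le2k$.}
\]
Note that $\R$ is a cell, and that the intersection of a cell with a range is a
cell.

We process the cells $Q$ in order of increasing size, starting with
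$\SOL(\emptyset):=\emptyset$. For $Q\ne\emptyset$, let $\SOL(Q)$ be the cheapest
of the following solutions.
\begin{enumerate}
\item \emph{Stab operation:} a shortest single segment that stabs all of $Q$,
  if there is one.
\item \emph{Split operation:} $\SOL(Q_1)\cup\SOL(Q_2)$, for each partition of
  $Q$ into two nonempty cells $Q_1,Q_2$.
\end{enumerate}
Some operation always applies, since one rectangle can be stabbed and two
distinct rectangles differ in some coordinate. The output is $\SOL(\R)$, which
stabs all rectangles by construction.

One horizontal segment can stab $Q$ exactly if the $y$-projections of its
rectangles have a common point. The shortest such segment then spans the
bounding box of $Q$, and vertical segments are symmetric. There are $n^{O(k)}$
cells, so the running time is $n^{O(k)}$.

Let $\DP(Q)$ be the total length of $\SOL(Q)$. We will use only two facts about
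it. They hold for all cells $Q,Q_1,Q_2$, including empty ones:
\begin{align}
  \DP(Q)&\le|\ell| &&\text{if $Q\subseteq\R(\ell)$,}\label{eq:stab}\\
  \DP(Q)&\le\DP(Q_1)+\DP(Q_2)
     &&\text{if $Q$ is the disjoint union of $Q_1$ and $Q_2$.}\label{eq:split}
\end{align}

\subsection{Definition of the potential}

Fix a grid. We follow one recursive decomposition that is available to the DP.
At each step we keep track of the rectangles $Q$ that remain, the remembered
segments $\cL$, the current grid interval $D$, and the copies $\U$ that we have
not yet bought. Formally, a \emph{state} is a tuple $(Q,\cL,D,\U)$ such that
\begin{enumerate}
\item[(a)] $\cL$ is a set of at most $2k$ segments of $\OPT$, and
  $Q=P\setminus\R(\cL)$ for some range $P$;
\item[(b)] $D$ is a grid interval, $\U$ is a set of copies $(\ell,E)$ with
  $E\subseteq D$, and each rectangle of $Q$ is served by a copy in $\U$.
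\end{enumerate}
By (a), $Q$ is a cell. Let $B$ be the closed bounding box of the rectangles in
$Q$, with $B=\emptyset$ if $Q=\emptyset$. By (b) and~\eqref{eq:width}, each
$R_i\in Q$ has $x_1^{(i)}\in D$ and $w_i\le|D|$. Therefore
\begin{equation}\label{eq:box}
  \text{the width of $B$ is at most $2|D|$.}
\end{equation}

Let $e(\ell,B)\in\{0,1,2\}$ be the number of endpoints of $\ell$ in $B$, and let
$m:=\sum_{\ell\in\cL}e(\ell,B)$. The potential of the state is the sum of a
\emph{budget} and a \emph{reserve},
\[
  \beta(\U,B):=\sum_{(\ell,E)\in\U}
      \Bigl(|\ell\cap B|+\frac{2|E|}{k}\,e(\ell,B)\Bigr),
  \qquad
  \rho(D,m):=\frac{2|D|}{k}\,\max\{0,m-k\}.
\]
The budget of a copy covers its length and a deposit for each endpoint. The
deposits move to the reserve when we buy the copy, and the reserve pays for the
horizontal cuts.

Both functions are monotone in each argument. Moreover, for
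$\U_1,\U_2\subseteq\U$ and boxes $B_1,B_2\subseteq B$, the definitions give
\begin{align}
  \beta(\U_1,B_1)+\beta(\U_2,B_2)&\le\beta(\U,B)
    &&\text{if $B_1\cap B_2=\emptyset$ or $\U_1\cap\U_2=\emptyset$,}
    \label{eq:beta}\\
  \rho(D,m_1)+\rho(D,m_2)&\le\rho(D,m)
    &&\text{if $m_1,m_2\ge0$ and $m_1+m_2\le m$.}\label{eq:rho}
\end{align}

\subsection{Analysis of the dynamic program}

\begin{lem}\label{lem:main}
Every state $(Q,\cL,D,\U)$ satisfies $\DP(Q)\le\beta(\U,B)+\rho(D,m)$.
\end{lem}
\begin{proof}
The claim is trivial if $Q=\emptyset$. Otherwise $|D|\ge\min_iw_i$, which
leaves finitely many values for $|D|$. So we can use induction on the triple
$(\#\U,\,|D|,\,\#\cL+m)$ in lexicographic order. We apply the first of the
following four cases that fits. Each passes to states with a smaller triple.
For a new state with rectangle set $Q_j$, we write $B_j$ and $m_j$ for its box
and its endpoint count. Always $Q_j\subseteq Q$, and hence $B_j\subseteq B$.

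\medskip\noindent
\emph{Case 1 (forget a segment): some $\ell\in\cL$ has no endpoint in $B$.}
Write $Q=P\setminus\R(\cL)$. After intersecting $P$ with a range, we may assume
that all its rectangles lie in $B$. If $\ell$ misses $B$, put $P_1:=P$ and
$P_2:=\emptyset$. Otherwise $\ell$ runs all the way across $B$, so it stabs
exactly those rectangles of $P$ that meet the line through $\ell$. Then let
$P_1$ and $P_2$ consist of the rectangles of $P$ strictly on either side of
this line.

In both situations $P\setminus\R(\ell)$ is the disjoint union of the ranges
$P_1$ and $P_2$. With $\cL':=\cL\setminus\{\ell\}$, the sets
$Q_j:=P_j\setminus\R(\cL')$ therefore partition $Q$, and the tuples
$(Q_j,\cL',D,\U)$ are states. Their boxes are disjoint, so $m_1+m_2\le m$. The
claim follows from \eqref{eq:split}, induction, \eqref{eq:beta},
and~\eqref{eq:rho}.

\medskip\noindent
\emph{Case 2 (cut horizontally): $m\ge2k$.}
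Let $y$ be a median of the $y$-coordinates of the $m$ endpoints, counted with
multiplicity. At most $m/2$ of the endpoints lie strictly below height $y$, and
at most $m/2$ lie strictly above. Let $Q_1$ and $Q_2$ consist of the rectangles
of $Q$ strictly below and strictly above height $y$, and let $Q_0$ be the rest.
By~\eqref{eq:box}, one horizontal segment of length $2|D|$ stabs $Q_0$. Each of
$Q_0$, $Q_1$, $Q_2$, and $Q_0\cup Q_2$ is the intersection of $Q$ with a range.
So \eqref{eq:stab} and two uses of~\eqref{eq:split} give
\[
  \DP(Q)\le2|D|+\DP(Q_1)+\DP(Q_2).
\]
The states $(Q_j,\cL,D,\U)$, $j=1,2$, have disjoint boxes and $m_j\le m/2$.
By~\eqref{eq:beta} their budgets sum to at most $\beta(\U,B)$. Since
$m/2\ge k$, their reserves sum to at most
\[
  2\cdot\frac{2|D|}{k}\Bigl(\frac m2-k\Bigr)=\rho(D,m)-2|D|.
\]
The claim follows by induction.

\medskip\noindent
\emph{Case 3 (buy a copy): $\U$ contains a copy $(\ell,D)$.}
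As Cases 1 and 2 do not apply, we have $\#\cL\le m<2k$. Put
$Q_1:=Q\setminus\R(\ell)$ and $\U_1:=\U\setminus\{(\ell,D)\}$. The removed copy
serves no rectangle of $Q_1$, so $(Q_1,\cL\cup\{\ell\},D,\U_1)$ is a state. It
has $m_1\le m+e(\ell,B)$. The segment $\ell\cap B$ stabs every rectangle of the
cell $Q\cap\R(\ell)$. By \eqref{eq:stab}, \eqref{eq:split}, and induction,
\begin{align*}
  \DP(Q)&\le|\ell\cap B|+\beta(\U_1,B_1)+\rho(D,m_1)\\
        &\le|\ell\cap B|+\beta(\U_1,B)+\frac{2|D|}{k}\,e(\ell,B)+\rho(D,m)
        \;=\;\beta(\U,B)+\rho(D,m).
\end{align*}

\medskip\noindent
\emph{Case 4 (cut vertically): every $(\ell,E)\in\U$ has $E\ne D$.}
Then each such $E$ lies in one of the two halves $D_1,D_2$ of $D$. So the sets
\[
  \U_j:=\{(\ell,E)\in\U: E\subseteq D_j\}
  \qquad\text{and}\qquad
  Q_j:=\{R_i\in Q: x_1^{(i)}\in D_j\}
\]
partition $\U$ and $Q$, respectively. Each $Q_j$ is the intersection of $Q$
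with a range. A copy $(\ell,E)\in\U$ that serves $R_i\in Q_j$ has
$x_1^{(i)}\in E\cap D_j$, and thus belongs to $\U_j$. Hence the tuples
$(Q_j,\cL,D_j,\U_j)$ are states. Since $m_j\le m$ and $|D_j|=|D|/2$, each has a
reserve of at most $\rho(D,m)/2$. The claim follows from \eqref{eq:split},
induction, and~\eqref{eq:beta}.
\end{proof}

If a set $\U_0$ of copies serves every rectangle, then
$(\R,\emptyset,D_0,\U_0)$ is a state with reserve $0$. Lemma~\ref{lem:main}
then gives
\begin{equation}\label{eq:root}
  \DP(\R)\le\sum_{(\ell,E)\in\U_0}\Bigl(|\ell|+\frac{4|E|}{k}\Bigr).
\end{equation}
The main theorem follows.

\begin{thm}\label{thm:main}
For every $\eps\in(0,1]$, a $(1+\eps)$-approximate solution can be computed
deterministically in time $n^{O(1/\eps^2)}$ for
\begin{enumerate}
\item[(i)] every instance of \orthstab\ in which $h_i\ge w_i$ for all
  $R_i\in\R$, and
\item[(ii)] every instance of \horstab.
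\end{enumerate}
\end{thm}
\begin{proof}
Run the DP with $k:=\lceil8/\eps^2\rceil$, which takes time $n^{O(1/\eps^2)}$.
Applying \eqref{eq:root} to the copies from Lemma~\ref{lem:copies}, we get
\[
  \DP(\R)\le\Bigl(1+\frac{8}{\eps k}\Bigr)\sum_{(\ell,E)\in\U_0}|\ell|
  \le(1+\eps)^2\,\OPT\le(1+3\eps)\OPT.
\]
Finally, replace $\eps$ by $\eps/3$.
\end{proof}

As in~\cite{KSW}, there are two immediate consequences.

\begin{cor}
In time $n^{O(1/\eps^2)}$, \orthstab\ can be approximated within $1+\eps$ for
squares, and within $2+\eps$ for arbitrary rectangles.
\end{cor}
\begin{proof}
Squares satisfy $h_i\ge w_i$. For arbitrary rectangles, apply
Theorem~\ref{thm:main} with $\eps/2$ to those with $h_i\ge w_i$. Apply it again,
with the axes exchanged, to the others. Each of the two instances has a solution
of cost at most $\OPT$.
\end{proof}

\section{Improved running time}

The proof of the main theorem is complete. We add that a better choice of
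copies lets the same DP run with a smaller $k$.

\begin{thm}
For $\eps\le1/2$, Theorem~\ref{thm:main} holds with running time
$n^{O(\eps^{-1}\log\eps^{-1})}$.
\end{thm}
\begin{proof}
Let $k\ge2$. In Section~\ref{sec:pre}, take $M$ so large that also
$M\ge k|\ell|$ for all $\ell\in\OPT$, and choose the offset uniformly at random.
Fix $\ell\in\OPT$. As in Lemma~\ref{lem:copies}, for each
$W\in\{M,M/2,\dots\}$ the probability that $I(\ell)$ lies in no single grid
interval of length $W$ is at most $|\ell|/W$.

Call $\ell$ \emph{good} if $I(\ell)$ lies in a grid interval of length at most
$k|\ell|$. In this case we create one copy $(\ell,E)$, where $E$ is the shortest
such interval. Its length lies in $[|\ell|,k|\ell|]$, so it has at most
$1+\log_2k$ possible values. A value $W$ occurs only if $I(\ell)$ lies in no
grid interval of length $W/2$, and so with probability at most $2|\ell|/W$.

Some grid length lies in $(k|\ell|/2,k|\ell|]$, so $\ell$ fails to be good with
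probability at most $2/k$. In this case we use the grid length in
$[|\ell|,2|\ell|)$. At most two grid intervals of this length meet $I(\ell)$,
and we create a copy for each. Together they contribute at most
$2(1+8/k)|\ell|\le10|\ell|$ to~\eqref{eq:root}.

In both cases the copies serve all of $\R(\ell)$. Their expected contribution
to~\eqref{eq:root} is at most
\[
  |\ell|+\frac4k\,(1+\log_2k)\cdot2|\ell|+\frac2k\cdot10|\ell|
  =\Bigl(1+\frac{28+8\log_2k}{k}\Bigr)|\ell|.
\]
Summing over $\ell\in\OPT$ gives $\DP(\R)\le(1+\eps)\OPT$ for a suitable
$k=O(\eps^{-1}\log\eps^{-1})$.
\end{proof}

\end{document}
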